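\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\vect}{\mathfrak{X}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\defequal}{:=}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{On the existence of Poisson actions on principal bundles}
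\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every principal bundle for a compact connected Poisson Lie group carries a Poisson structure for which the action is Poisson. The same holds for a class of Poisson Lie groups that includes a nontrivial structure on every connected real semisimple group. For certain solvable groups, on the other hand, the topology of the bundle is an obstruction.
\end{abstract}

\maketitle

\section{Introduction}

A right action of a Poisson Lie group $G$ on a Poisson manifold $P$ is a \emph{Poisson action} if the action map $P\times G\to P$ is Poisson \cite{sts,lu-wei}. If the action is free and proper, then $P/G$ inherits a Poisson structure. Such quotients are the motivating example for Mehta's theory of reduction of symplectic $Q$-manifolds \cite{mehta}, and they are the semiclassical limits of quantum principal bundles \cite{majid-williams}. In both settings the Poisson structure on $P$ is part of the input. This leaves a basic question: \emph{which principal bundles arise in this way?}

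For actions that preserve the Poisson structure the question is empty, since the zero structure will do. For a general Poisson Lie group it is a nonlinear global problem, and there is evidence that it is restrictive. Suppose that $G$ is compact and simple, with its standard Poisson structure. If the fibres of $P$ are required to be Poisson submanifolds, then $P$ must reduce to a maximal torus (Proposition \ref{prop:vertical}). This is the classical counterpart of a theorem of Durdevic on quantum bundles over a classical base \cite{durdevic}. The examples that we know of beyond torus reductions are tied to particular spaces. They include the bundles $G'\to G'/G$, where $G$ is a Poisson subgroup of $G'$, and the Hopf bundle $S^7\to S^4$, whose deformations have been studied by Bonechi, Ciccoli and Tarlini \cite{bct} and by Landi, Pagani and Reina \cite{lpr}.

The main result of this paper is that, for compact groups, there is no restriction at all:
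\begin{quote}
\emph{If $G$ is a compact connected Poisson Lie group, then every principal $G$-bundle, over any manifold, has a Poisson structure for which the action is Poisson.}
\end{quote}
We prove this in Theorem \ref{thm:main} for the larger class of Poisson Lie groups of \emph{nonnegative type}. This class also contains the real semisimple Poisson Lie groups whose Drinfeld double is the complexification. Some hypothesis on the group is necessary. For each $n$, we construct a solvable Poisson Lie group, homotopy equivalent to a circle, for which a bundle over a manifold of dimension at most $n$ has such a structure only if it is trivial (Theorem \ref{thm:obstruction}).

The idea of the existence proof is as follows. A generic section of the adjoint bundle reduces the structure group to a torus outside a stratified discriminant, and there a constant $r$-matrix solves the problem. In the directions normal to a stratum we use a dynamical $r$-matrix, and we arrange for the dynamical parameter to become infinite at the edge of a tubular neighbourhood, where the dynamical solution becomes constant. The local ingredients are known. They are the trigonometric $r$-matrices of Etingof and Varchenko \cite{ev}, their limits \cite{ev,lu}, their twists by an automorphism \cite{es}, and the fact, due to Alekseev and Meinrenken \cite{am}, that their poles can be removed by passing to a nonabelian base (see also \cite{akm}). What is new is a smooth cutoff that is consistent along all the walls of a Weyl chamber at once, together with the gluing of these models over an arbitrary bundle.

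The paper is organized as follows. In \S\ref{sec:compatible}, we reformulate the problem as an equation for an invariant bivector field and introduce groups of nonnegative type. In \S\ref{sec:cutoff}, we construct the cut-off $r$-matrix. In \S\ref{sec:connections}, we put a section of the adjoint bundle in normal form along its discriminant. The existence theorem is proved in \S\ref{sec:existence}, and the obstruction in \S\ref{sec:obstruction}. Finally, in \S\ref{sec:examples}, we give some consequences and indicate what remains open.

\section{Compatible Poisson structures}\label{sec:compatible}

Manifolds are smooth, Hausdorff and second countable, and groups act on the right. Let $G$ be a connected Lie group with Lie algebra $\fg$, and let $P\to N$ be a principal $G$-bundle. For $x\in\fg$, we write $x_P$ for the fundamental vector field on $P$, and $x^L$, $x^R$ for the left- and right-invariant vector fields on $G$. This notation extends to $\bigwedge\fg$, and pointwise to $\bigwedge\fg$-valued functions.

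The Schouten bracket is normalized so that $[u\wedge v,u\wedge v]=2[u,v]\wedge u\wedge v$. For $\rho\in\bigwedge^2\fg$ and $\xi\in\fg^*$, let $\rho\xi\defequal\rho(\xi,\cdot)\in\fg$. Then
\begin{equation}\label{eqn:cyb}
[\rho,\rho](\xi_1,\xi_2,\xi_3)=2\sum_{\mathrm{cyclic}}\xi_3([\rho\xi_1,\rho\xi_2]).
\end{equation}
If $X$ is a vector field on a manifold $U$, $y\in\fg$, and $\rho:U\to\bigwedge^2\fg$, then on $U\times G$ we have
\begin{equation}\label{eqn:mixed}
[\rho^R,\rho^R]=-[\rho,\rho]^R,\qquad
[X\wedge y^R,\rho^R]=-(y\wedge X\rho)^R-X\wedge(\ad_y\rho)^R.
\end{equation}

All of our Poisson Lie groups will be \emph{coboundary}. That is, the Poisson bivector is $\pi_G=r^L-r^R$, where $r\in\bigwedge^2\fg$ and $\phi\defequal[r,r]$ is $\Ad$-invariant.

\begin{dfn}
A Poisson structure on $P$ is \emph{compatible} if the action map $P\times G\to P$ is Poisson.
\end{dfn}

The following is the standard passage between Poisson and quasi-Poisson actions \cite{aks}.

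\begin{prop}\label{prop:quasi}
A bivector field $\Pi$ on $P$ is a compatible Poisson structure if and only if $\pi\defequal\Pi-r_P$ is $G$-invariant and satisfies
\begin{equation}\label{eqn:main}
[\pi,\pi]=-\phi_P.
\end{equation}
\end{prop}
\begin{proof}
The action map preserves the bivectors if and only if $\Pi(pg)=g_*\Pi(p)+p_*\pi_G(g)$, where $p$ also denotes the orbit map. Since $r_P$ satisfies this identity, it is equivalent to the invariance of $\pi$. In that case $[r_P,\pi]=0$, so $[\Pi,\Pi]=[\pi,\pi]+\phi_P$.
\end{proof}

Let $\fs$ be a real semisimple Lie algebra, and let $B$ be an invariant symmetric form that is a negative multiple of the Killing form on each simple ideal. We use $B$ to identify $\fs$ with $\fs^*$, and hence bivectors $\rho$ with skew operators $x\mapsto\rho x$. The \emph{Cartan trivector} $\chi\in\bigwedge^3\fs$ is given by $\chi(x,y,z)=B([x,y],z)$. Multiplying $B$ by $t$ multiplies $\chi$ by $t^{-2}$.

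\begin{dfn}\label{dfn:type}
A connected coboundary Poisson Lie group is \emph{of nonnegative type} if $\phi=2\chi$ for some semisimple ideal $\fs\subseteq\fg$, possibly zero, and some $B$ as above.
\end{dfn}

If $\fg$ is absolutely simple, then every Poisson Lie structure is coboundary and $\phi$ is a real multiple of $\chi$. The multiple is positive when the double is $\fg_\C$, and negative when the double is $\fg\oplus\fg$; see \cite{cgr}. The next statement is implicit in Soibelman's classification \cite{soibelman}.

\begin{prop}\label{prop:compact}
Every compact connected Poisson Lie group is of nonnegative type.
\end{prop}
\begin{proof}
A multiplicative bivector field is a group cocycle, and hence a coboundary by averaging. An invariant element of $\bigwedge^3\fg$ is the sum of a trivector in the centre and of multiples of the Cartan trivectors of the simple ideals. Since $\phi\in[\fg,\fg]\wedge\bigwedge^2\fg$, the central part of $\phi$ vanishes. By projecting to a simple ideal and rescaling, it only remains to exclude the case where $\fg$ is simple and $[r,r]=-2\chi$.

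In that case, \eqref{eqn:cyb} gives $[rx,ry]-r([rx,y]+[x,ry])=-[x,y]$. Thus both operators $r\pm1$ carry the bracket $[rx,y]+[x,ry]$ to the bracket of $\fg$. They are invertible because $r$ is skew and $B$ is definite. So $(r+1)(r-1)^{-1}$ is an automorphism of $\fg$ with no nonzero fixed vector. A simple Lie algebra has no such automorphism \cite{borel-mostow}.
\end{proof}

The simplest solutions of \eqref{eqn:main} are the vertical ones. They do not suffice.

\begin{prop}\label{prop:vertical}
Let $G$ be compact and simple, with $\phi\neq0$. Then $P$ has a compatible Poisson structure tangent to the fibres if and only if $P$ reduces to a maximal torus.
\end{prop}
\begin{proof}
By \eqref{eqn:mixed}, such a structure amounts to an equivariant map $\rho:P\to\bigwedge^2\fg$ with $[\rho,\rho]=\phi$. By \cite{soibelman}, each solution of this equation is, up to an automorphism of $\fg$, a nonzero multiple of the standard $r$-matrix plus an element of $\bigwedge^2\ft$, where $\ft$ is a Cartan subalgebra. Its image under the bracket $\bigwedge^2\fg\to\fg$ is therefore a nonzero multiple of the sum of the positive roots, which is regular. An equivariant map from $P$ to the regular elements gives a reduction to a maximal torus. Conversely, the standard $r$-matrix is torus-invariant, so a reduction gives a solution.
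\end{proof}

\section{A dynamical $r$-matrix with a cutoff}\label{sec:cutoff}

From here until the end of \S\ref{sec:existence}, $G$ is of nonnegative type and $\fs\neq0$. Choose a Cartan decomposition $\fs=\fk\oplus\fp$, so that $B$ is positive definite on $\fk$, and choose a maximal abelian subalgebra $\ft\subseteq\fk$. When $G$ is compact, $\fp=0$. For $\beta\in\ft^*=\ft$, let
\[
\fs^\beta\defequal\{x\in\fs_\C : [y,x]=i\beta(y)x\text{ for all }y\in\ft\}.
\]
We use the standard facts that $\fs^0$ is abelian and that the nonzero weights form a root system $\Sigma$ in $\ft$, possibly nonreduced; see \cite[Ch.~X, \S5]{helgason}. Let $W$ be its Weyl group.

The root hyperplanes divide $\ft$ into relatively open \emph{faces}, the open ones being the chambers. Let $C$ be a chamber, with simple roots $\alpha_1,\dots,\alpha_d$, and define $\varpi_j\in\ft$ by $\alpha_i(\varpi_j)=\delta_{ij}$. The \emph{type} of a face $F\subseteq\overline C$ is the set $I$ of indices $i$ such that $\alpha_i$ vanishes on $F$. The span $\fz_F$ of $F$ has basis $\{\varpi_j\}_{j\notin I}$, and its orthogonal complement $\ft_I$ has basis $\{\alpha_i\}_{i\in I}$. All labellings and constructions on $\overline C$ are transported to the other chambers by $W$.

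Fix $\varepsilon>0$ such that $\varepsilon\sum_i|B(\alpha_i,\alpha_j)|\leq\frac12$ for all $j$. Fix a smooth nondecreasing function $\kappa:(-\infty,\varepsilon)\to[0,\infty)$ that vanishes on $(-\infty,0]$ and has $\int_0^\varepsilon\kappa=\infty$.

\begin{lemma}\label{lemma:tau}
Each $x\in\overline C$ can be uniquely written as
\begin{equation}\label{eqn:tau}
x=\sigma+\sum_j\kappa(\tau_j)\varpi_j,\qquad \sigma=\sum_j(\varpi_j+\tau_j\alpha_j),\qquad \tau_j<\varepsilon,
\end{equation}
and the $\tau_j$ depend smoothly on $x$. Furthermore:
\begin{enumerate}
\item $\sigma$ lies in the same face as $x$, and $\tau_j<-\varepsilon$ if $\alpha_j(x)=0$.
\item There is a constant $c$ such that $\alpha_j(x)<c$ whenever $\tau_j\leq0$.
\item Near a point of a face $F$ of type $I$, the $\tau_j$ with $j\notin I$, and also $\sigma-x\in\fz_F$, are smooth functions of the projection of $x$ to $\fz_F$. These functions are the same for all chambers adjacent to $F$.
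\end{enumerate}
\end{lemma}
\begin{proof}
Equation \eqref{eqn:tau} says that $(\alpha_j(x))_j$ is the gradient, on $(-\infty,\varepsilon)^d$, of the function
\[
\sum_j\tau_j+\tfrac12\Big|\sum_j\tau_j\alpha_j\Big|^2+\sum_j\int_0^{\tau_j}\kappa .
\]
This function has positive definite Hessian, grows superlinearly, and tends to infinity at the boundary. So $\tau\mapsto x$ is a diffeomorphism onto $\ft$.

If $\tau_j\leq0$, then $\alpha_j(\sigma)=\alpha_j(x)$. If $\tau_j\geq-\varepsilon$, then, since $B(\alpha_i,\alpha_j)\leq0$ for $i\neq j$,
\[
\alpha_j(x)\geq\alpha_j(\sigma)=1+\sum_i\tau_iB(\alpha_i,\alpha_j)\geq\tfrac12 .
\]
This proves (1). Since $\sigma\in\overline C$ and the $B(\varpi_j,\sigma)$ are bounded above, the identity $|\sigma|^2=\sum_j\alpha_j(\sigma)B(\varpi_j,\sigma)$ shows that $\sigma$ is bounded. This proves (2).

Near a point of $F$ we have $\kappa(\tau_i)=0$ for $i\in I$, while $\tau_j$ for $j\notin I$ is an affine function of the projection of $\sigma$ to $\fz_F$. So the local diffeomorphism $\sigma\mapsto x$ is the product of the identity of $\ft_I$ and a local diffeomorphism of $\fz_F$. The chambers adjacent to $F$ differ by elements of $W$ that fix $\fz_F$ pointwise, and (3) follows.
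\end{proof}

Next, fix a nondecreasing function $h:\R\to[0,\infty]$ that is smooth on $(-\infty,0)$, vanishes on $(-\infty,-\varepsilon]$, equals $e^{-1/t}$ on $[-\varepsilon/2,0)$, and equals $\infty$ on $[0,\infty)$. For a positive root $\beta=\sum n_j\alpha_j$, define a function on $C$ by
\begin{equation}\label{eqn:ell}
\ell_\beta\defequal\beta(\sigma)+\sum_jn_jh(\tau_j)\in(0,\infty],\qquad \ell_{-\beta}\defequal-\ell_\beta,
\end{equation}
where $0\cdot\infty=0$. These functions will serve as the dynamical parameters. We call $A\defequal\{j:\tau_j<0\}$ the \emph{active set}. Thus $\ell_\beta$ is finite if and only if $\beta\in\ft_A$. The active set is locally constant on a dense open subset of $C$.

We will need vector fields that translate the finite parameters. Let $\eta_j\defequal h'(\tau_j)/(1+h'(\tau_j))$, with $\eta_j\defequal1$ for $\tau_j\geq0$. This is a smooth function of $\tau_j$ with values in $[0,1]$. For $y\in\ft$, consider the linear system
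\begin{equation}\label{eqn:xi}
\xi+\sum_jb_j\varpi_j=y,\qquad (1-\eta_j)b_j=\eta_jB(\varpi_j,\xi)\quad(1\leq j\leq d)
\end{equation}
in the unknowns $\xi\in\ft$ and $b_j\in\R$. The last $d$ equations imply that $b_jB(\varpi_j,\xi)\geq0$. If $y=0$, it follows that $|\xi|^2\leq0$, so the solution is trivial. Hence \eqref{eqn:xi} always has a unique solution, which is smooth in $\tau$. We denote its first component by $\xi_y$ and view it as a vector field on $C$.

\begin{lemma}\label{lemma:xi}
We have $\xi_y\in\ft_A$, and $\xi_y=0$ if $y\perp\ft_A$. On an open set where $A$ is constant, the vector fields $\xi_y$ commute, and $\xi_y\ell_\beta=\beta(y)$ for all roots $\beta\in\ft_A$.
\end{lemma}
\begin{proof}
For $j\notin A$, \eqref{eqn:xi} says that $B(\varpi_j,\xi)=0$ and leaves $b_j$ unconstrained. This gives the first two statements.

If $\zeta\in\ft_A$, then $\kappa'(\tau_j)B(\varpi_j,\zeta)=0$ for every $j$. So the derivative of $\sigma\mapsto x$ fixes $\zeta$, and for $j\in A$ we get
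\[
\zeta\ell_{\alpha_j}=\alpha_j(\zeta)+h'(\tau_j)B(\varpi_j,\zeta).
\]
For $\zeta=\xi_y$, the right side is $\alpha_j(\xi_y)+b_j=\alpha_j(y)$. For $\zeta=[\xi_y,\xi_{y'}]$, the left side therefore vanishes. Multiplying by $B(\varpi_j,\zeta)$ and summing over $j\in A$, we obtain $|\zeta|^2+\sum_{j\in A} h'(\tau_j)B(\varpi_j,\zeta)^2=0$, so $\zeta=0$.
\end{proof}

We now define $\rho:C\to\bigwedge^2\fs$ and $\nu:C\to\bigwedge^2\fk$ as skew operators. Both vanish on $\fs^0$, and for $\beta\in\Sigma$ they act by the following scalars:
\begin{equation}\label{eqn:rho}
\begin{array}{c|cc}
 & \fs^\beta\cap\fk_\C & \fs^\beta\cap\fp_\C\\ \hline
\rho & i\coth\ell_\beta & i\tanh\ell_\beta\\
\nu & i/\ell_\beta & 0
\end{array}
\end{equation}
Here $\coth(\pm\infty)=\tanh(\pm\infty)=\pm1$ and $1/(\pm\infty)=0$. These operators are real and commute with $\ad\ft$. The next lemma is a form of the classical dynamical Yang--Baxter equation \cite{ev,es}. We include the proof to fix the signs.

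\begin{lemma}\label{lemma:cdybe}
Let $\{y_a\}$ be an orthonormal basis of $\ft$. On an open set where $A$ is constant,
\begin{equation}\label{eqn:cdybe}
[\rho,\rho]+2\sum_ay_a\wedge\xi_{y_a}\rho=2\chi,\qquad
[\nu,\nu]+2\sum_ay_a\wedge\xi_{y_a}\nu=0.
\end{equation}
\end{lemma}
\begin{proof}
We evaluate on weight vectors $x,y,z$, each lying in $\fk_\C$ or in $\fp_\C$. All terms vanish unless the weights sum to zero and an even number of the vectors lie in $\fp_\C$. Writing $\rho x=i\rho_xx$, we have by \eqref{eqn:cyb} that
\[
[\rho,\rho](x,y,z)=-2\Theta\,\chi(x,y,z),\qquad \Theta\defequal\rho_x\rho_y+\rho_y\rho_z+\rho_z\rho_x .
\]

Suppose that no weight is zero. Then the derivative term vanishes, and we need $\Theta=-1$. If the three parameters $\ell$ are finite, then their sum is zero and this is the addition formula for $\coth$ or $\tanh$. Otherwise, two of them are infinite with opposite signs, and the identity is immediate.

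Suppose that $x$ has weight zero and that $y,z$ have weights $\pm\beta\neq0$. If $x\in\fp_\C$, then the derivative term vanishes, and $\Theta=-\coth\ell_\beta\tanh\ell_\beta=-1$. If $x\in\ft$, then $\Theta=-\rho_y^2$. Both $\coth$ and $\tanh$ satisfy $u'=1-u^2$, so by Lemma \ref{lemma:xi} the derivative term is $2(1-\rho_y^2)\chi(x,y,z)$. This also holds when $\ell_\beta$ is infinite. Finally, if all weights are zero, then every term vanishes.

The equation for $\nu$ is checked in the same way, on vectors in $\fk_\C$. One uses that $u(t)=1/t$ satisfies $u'=-u^2$, and that $u(a)u(b)+u(b)u(c)+u(c)u(a)=0$ when $a+b+c=0$.
\end{proof}

\begin{remark}\label{rmk:standard}
Where $A$ is empty, $\rho$ is constant and $[\rho,\rho]=2\chi$. In particular, every connected real semisimple group has a Poisson Lie structure of nonnegative type with $\fs=\fg$.
\end{remark}

The rapid growth of $h$ makes the passage to infinite parameters smooth.

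\begin{lemma}\label{lemma:flat}
Let $S$ be a smooth family of positive definite Hermitian operators, let $\tau_j$ be smooth functions, and let $H=\sum n_jh(\tau_j)$ with constants $n_j\geq0$. Then $\coth(S+H)$, $\tanh(S+H)$ and $(S+H)^{-1}$, defined to be $1$, $1$ and $0$ where $H=\infty$, are smooth.
\end{lemma}
\begin{proof}
The first two are smooth functions of $e^{-2S}\prod_je^{-2n_jh(\tau_j)}$, which is smooth. For the third, let $\delta\defequal\min\{-\tau_j:n_j>0\}$, so that $H$ is finite exactly where $\delta>0$. Where $\delta$ is small and positive, $H$ is at least a positive multiple of $e^{1/\delta}$, and the derivatives of $H$ of order at most $k$ are locally $O(\delta^{-2k}H)$. Since $\|(S+H)^{-1}\|\leq1/H$, the derivatives of order $k$ of $(S+H)^{-1}$ are $O(\delta^{-2k}e^{-1/\delta})$. They therefore vanish to infinite order at the boundary of $\{\delta>0\}$, and the extension by zero is smooth.
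\end{proof}

\section{Connections along the discriminant}\label{sec:connections}

Let $K\subseteq G$ be the stabilizer of the Cartan decomposition. It acts on $\fs$ through a compact connected group with Lie algebra $\fk$. Since $G/K$ is contractible, $P$ contains a principal $K$-subbundle $E\to N$. We will consider equivariant maps $s:E\to\fk$, so that $s(pk)=\Ad_{k^{-1}}s(p)$.

We first recall the cross-sections of such a map; see \cite{gs}. For a face $F$, let $L_F$ be its centralizer in $K$. Its centralizer in $\fk$ is an orthogonal sum $\fz_F\oplus\fm_F$. Let $U_F$ be the $L_F$-saturation of the union of the faces whose closures contain $F$. Then $U_F$ is open in $\fz_F\oplus\fm_F$, and $K\times_{L_F}U_F\to\fk$ is an open embedding. Hence
\[
E_F\defequal s^{-1}(U_F)
\]
is a submanifold of $E$, and it is a principal $L_F$-bundle over an open subset of $N$. Let $s_F:E_F\to\fm_F$ be the $\fm_F$-component of $s$. We say that $s$ is \emph{generic} if each $s_F$ is a submersion along its zero set. This means that $s$ is transverse to each of the finitely many submanifolds $K\cdot F$, so generic maps exist.

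There is a continuous $K$-invariant function on $\fk$ that agrees with the $j$th simple root on each closed chamber. Composing it with $s$, we obtain a function $a_j\geq0$ on $N$. For $J\subseteq\{1,\dots,d\}$ and a positive continuous function $\delta$ on $N$, put
\begin{gather*}
Z_J\defequal\{a_j=0\text{ for all }j\in J\},\qquad O_J\defequal\{a_j>0\text{ for all }j\notin J\},\\
N_J^\delta\defequal\{a_j<\delta\text{ for all }j\in J\}.
\end{gather*}
The open set $O_J$ is the disjoint union of the sets $E_F/L_F$, where $F$ runs over the faces of type $J$ up to the action of the normalizer of $\ft$ in $K$. Every neighbourhood of the closed set $Z_J$ contains some $N_J^\delta$, and $N^\delta_J\cap N^\delta_{J'}=N^\delta_{J\cup J'}$.

\begin{dfn}
An \emph{$F$-connection} over an open set $U\subseteq N$ is an $L_F$-equivariant linear map $D:\fm_F\to\vect(E_F|_U)$ such that, for all $y,y'\in\fm_F$,
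\[
[D(y),D(y')]=0,\qquad D(y)s=y .
\]
\end{dfn}

If $F\subseteq\overline{F'}$, then $\fm_{F'}\subseteq\fm_F$ and $E_{F'}\subseteq E_F$, and $D(y)$ is tangent to $E_{F'}$ for $y\in\fm_{F'}$. Thus an $F$-connection restricts to an $F'$-connection. The following proposition is proved by the method that Mather used to construct control data \cite{mather}.

\begin{prop}\label{prop:connections}
Let $c>0$. There exist a generic map $s$ and, for each $J$ and each face $F$ of type $J$, an $F$-connection $D_F$ over $N_J^c$, such that:
\begin{enumerate}
\item if $F\subseteq\overline{F'}$, then $D_F$ restricts to $D_{F'}$ over $N_J^c$;
\item the family $\{D_F\}$ is invariant under the normalizer of $\ft$ in $K$.
\end{enumerate}
\end{prop}
\begin{proof}
Start with a generic $s$ and a proper function $w:N\to\R$. We treat the types one at a time, in order of decreasing cardinality. The inductive hypothesis is that $s$ is generic, that $w$ is proper, and that for some function $\delta$ the connections of each type $J'$ treated so far are defined over $N_{J'}^\delta$, annihilate $w$, and satisfy (1) and (2) there.

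Let $J$ be the next type. It suffices to treat one face $F$ in each orbit of the normalizer, and these faces involve disjoint open subsets of $N$. Put $\Omega^\delta\defequal\bigcup_{J'\supsetneq J}N^\delta_{J'}$, which is a neighbourhood of $Z_J\setminus O_J$. The connections already constructed restrict to an $F$-connection $D^0$ over $\Omega^\delta$. Indeed, on an overlap $N^\delta_{J'}\cap N^\delta_{J''}$, both restrictions come from the connection of type $J'\cup J''$.

Let $Z\defequal s_F^{-1}(0)\subseteq E_F$. By genericity and a partition of unity, there is an equivariant linear map $\widetilde D$ from $\fm_F$ to vector fields near $Z$ that satisfies $\widetilde D(y)s_F=y$ and agrees with $D^0$ over $\Omega^{\delta/2}$. For $z\in Z$ and small $y\in\fm_F$, let $\Phi(z,y)$ be the image of $z$ under the time-one flow of $\widetilde D(y)$. Then $s_F\circ\Phi(z,y)=y$, and $\Phi$ is an equivariant diffeomorphism from a bundle of open balls in $Z\times\fm_F$ onto a tubular neighbourhood of $Z$. We take the balls so small that:
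\begin{enumerate}
\item[(a)] each fibre of the tube either lies over $\Omega^{\delta/2}$ or has no point over $\Omega^{\delta/3}$;
\item[(b)] the segment from $s(\Phi(z,y))$ to $s(z)+y$ lies in $U_F$, and $|w(\Phi(z,y))-w(z)|<1$;
\item[(c)] $a_i<a_j$ on the tube for all $i\in J$ and $j\notin J$.
\end{enumerate}
Let $D(y)$ be the image under $\Phi$ of the constant vector field $(0,y)$. These vector fields commute. On a fibre that lies over $\Omega^{\delta/2}$ we have $D=D^0$, because the vector fields $D^0(y)$ commute.

We still have to make $w$ and the $\fz_F$-component of $s$ constant along the fibres. Let $g:E_F\to\fz_F\oplus\R$ be the $L_F$-invariant map formed by these two functions. Choose a smooth function $u:O_J\to[0,1]$ that equals $1$ near $Z/L_F$ and whose support in $O_J$ is contained in the tube. At the point $\Phi(z,y)$, replace $g$ by $(1-u)g+u\,g(z)$.

By (a), nothing changes over $\Omega^{\delta/3}$. By (c), any point of the closure of the support of $u$ in $N$ that lies outside $O_J$ belongs to $Z_J\setminus O_J\subseteq\Omega^{\delta/3}$. So the change is supported in a closed subset $Y$ of $N$ that is contained in $O_J$, and the new $s$ and $w$ are smooth on all of $E$ and $N$. By (b), $w$ is still proper and $s$ still maps $E_F$ to $U_F$. Since only the $\fz_F$-component of $s$ has changed, the cross-sections $E_{F'}$ with $F\subseteq\overline{F'}$, and the maps $s_{F'}$, are unaffected. Hence $s$ is still generic, and the sets $Z_{J'}$ are unchanged.

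The set $Y$ is disjoint from $Z_{J'}$ for every type $J'$ treated earlier, since $J'\not\subseteq J$. So the earlier connections remain valid near these sets. Where $u$ is identically $1$, $D$ is now an $F$-connection that annihilates $w$. By (a), it glues with $D^0|_{\Omega^{\delta/3}}$ to give an $F$-connection over a neighbourhood of $Z_J$. After decreasing $\delta$, the inductive hypothesis holds with $J$ included.

At the end of the induction, we use the properness of $w$ to choose a smooth positive function $R$ on $\R$ such that $R(w)\delta\geq c$. We replace $s$ by $R(w)s$ and $D_F$ by $D_F/R(w)$. Since $D_F$ annihilates $w$, these are again connections, and they are defined over $N_J^c$.
\end{proof}

An $F$-connection $D$ gives a second infinitesimal action of $\fm_F$ on $E_F$. For $x\in\fm_F$, let
\begin{equation}\label{eqn:V}
V(x)\defequal x_E-D([s,x]).
\end{equation}

\begin{lemma}\label{lemma:V}
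For $x,x',y\in\fm_F$, we have $V(x)s=0$, $[V(x),D(y)]=0$, and $[V(x),V(x')]=V([x,x'])$. The construction is $L_F$-equivariant and commutes with restriction of connections.
\end{lemma}
\begin{proof}
Equivariance gives $x_Es=[s,x]$ and $[x_E,D(y)]=D([x,y])$. The first of these shows that $V(x)s=0$. Since $[D([s,x]),D(y)]=-D([y,x])$, the second shows that $V(x)$ commutes with $D(y)$. It follows that $V(x')$ commutes with $D([s,x])$, so $[V(x),V(x')]=[x_E,V(x')]=V([x,x'])$. The last statement is clear from \eqref{eqn:V}.
\end{proof}

\section{The existence theorem}\label{sec:existence}

\begin{thm}\label{thm:main}
Let $G$ be a Poisson Lie group of nonnegative type; for example, let $G$ be any compact connected Poisson Lie group. Then every principal $G$-bundle has a compatible Poisson structure.
\end{thm}

By Proposition \ref{prop:quasi}, we need an invariant bivector field $\pi$ with $[\pi,\pi]=-2\chi_P$. If $\fs=0$, we take $\pi=0$. Otherwise, let $c$ be the constant of Lemma \ref{lemma:tau}, and choose $s$ and $\{D_F\}$ as in Proposition \ref{prop:connections}. Let $V_F$ be the action associated to $D_F$. By composing with $s$, we view the $\tau_j$ as continuous functions on $N$, and $\xi_y$, $\rho$, $\nu$ as functions on $E_C$ for each chamber $C$.

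Let $p\in E_C$, and let $F\subseteq\overline C$ be a face whose type $J$ contains the active set $A$ at $p$ and is such that $p$ lies over $N_J^c$. By Lemma \ref{lemma:tau}(2), we may take $J=\{j:\tau_j(p)\leq0\}$, and this choice also works at all nearby points. We have $\xi_y\in\fm_F$ and $\nu\in\bigwedge^2\fm_F$ at $p$. Define $\pi(p)\in\bigwedge^2T_pP$ by
\begin{equation}\label{eqn:pi}
\pi\defequal\sum_aD_F(\xi_{y_a})\wedge(y_a)_P+\rho_P-V_F(\nu),
\end{equation}
where $\{y_a\}$ is an orthonormal basis of $\ft$. By Proposition \ref{prop:connections}(1), the result is the same as for the face of type $A$, so it does not depend on $F$. It is equivariant under the normalizer of $\ft$ in $K$. Hence it extends to a $G$-invariant bivector field over $O_\emptyset$. This open set is dense in $N$, because $s$ is generic.

The theorem now follows, by continuity, from the next two lemmas.

\begin{lemma}\label{lemma:jacobi}
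The equation $[\pi,\pi]=-2\chi_P$ holds over a dense open subset of $O_\emptyset$.
\end{lemma}
\begin{proof}
Let $U\subseteq E_C$ be an open set on which $A$ is constant. Let $D$ and $V$ belong to the face of type $A$ in $\overline C$. By Lemma \ref{lemma:xi}, we may let $y_a$ run over an orthonormal basis of $\ft_A$ in \eqref{eqn:pi} and \eqref{eqn:cdybe}.

The vector fields $X_a\defequal D(\xi_{y_a})$ and $V(x)$ are tangent to $U$, and $X_a$ is $s$-related to $\xi_{y_a}$. By Lemmas \ref{lemma:xi} and \ref{lemma:V}, the $X_a$ commute with each other and with the $V(x)$, and the $V(x)$ annihilate $\rho$ and $\nu$. On $U\times G$, consider
\[
\widetilde\pi\defequal\sum_aX_a\wedge y_a^R+\rho^R-V(\nu).
\]
It is related to $\pi$ by the submersion $U\times G\to P$, $(p,g)\mapsto pg$. Using \eqref{eqn:mixed}, the equation $\ad_{y_a}\rho=0$, and then Lemma \ref{lemma:cdybe}, we compute
\begin{align*}
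[\widetilde\pi,\widetilde\pi]
&=-[\rho,\rho]^R-2\sum_a(y_a\wedge X_a\rho)^R+V([\nu,\nu])+2\sum_ay_a^R\wedge V(X_a\nu)\\
&=-2\chi^R+2\sum_a\big(y_a^R-V(y_a)\big)\wedge V(X_a\nu).
\end{align*}
Since $s$ takes values in $\ft$ on $U$, we have $V(y_a)=(y_a)_P$ there. So $y_a^R-V(y_a)$ projects to zero in $P$. The trivector $\chi^R$ projects to $\chi_P$, because $\chi$ is $\Ad$-invariant.
\end{proof}

\begin{lemma}\label{lemma:smooth}
The bivector field $\pi$ extends to a smooth invariant bivector field on $P$.
\end{lemma}
\begin{proof}
Over any point of $N$, we can choose $p_0\in E$ such that $s(p_0)$ lies in a face $F$. Let $I$ be the type of $F$, and let $J\defequal\{j:\tau_j(p_0)\leq0\}$, which contains $I$. Let $F_J\subseteq\overline F$ be the face of type $J$, and write $D=D_{F_J}$ and $V=V_{F_J}$. We work on a small $L_F$-invariant neighbourhood of $p_0$ in $E_F$. There $D$ and $V$ are defined, $h(\tau_i)=\eta_i=0$ for $i\in I$, and $h(\tau_j)=\infty$ for $j\notin J$.

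It suffices to find a smooth $L_F$-equivariant section of $\bigwedge^2TP$ along this neighbourhood that agrees with \eqref{eqn:pi} on $E_C$ for each chamber $C$ adjacent to $F$. By Lemma \ref{lemma:tau}(3), the $\tau_j$ with $j\notin I$ are smooth invariant functions on the neighbourhood, and $\sigma$ extends to a smooth equivariant map to $\fz_F\oplus\fm_F$ whose $\fm_F$-component is $s_F$. We choose the basis $\{y_a\}$ adapted to $\ft=\fz_F\oplus\ft_I$ and divide \eqref{eqn:pi} into four parts.

\emph{The terms with $y_a\in\fz_F$.} For $y\in\fz_F$, \eqref{eqn:xi} shows that $\xi_y$ lies in $\fz_F\cap\fm_{F_J}$ and is a smooth function of the $\tau_j$ with $j\notin I$. Since $L_F$ centralizes $\fz_F$, the terms $D(\xi_{y_a})\wedge(y_a)_P$ are smooth and invariant.

\emph{The roots that do not vanish on $F$.} Let $\mu$ be a weight of $\fz_F$ on $\fs_\C$ that is positive on $F$. On the corresponding weight space, which is $L_F$-invariant, put
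\[
S\defequal-i\ad\sigma,\qquad H\defequal\sum_{j\notin I}\mu(\varpi_j)h(\tau_j).
\]
The operator $S$ is Hermitian for the inner product defined by the Cartan decomposition. It is a positive scalar at $p_0$, so it is positive definite nearby. At a point of $E_C$, the operator $S+H$ acts by $\ell_\beta$ on each $\fs^\beta$ contained in this weight space. Thus $\rho$ is given by $i\coth(S+H)$ on the $\fk_\C$-part and by $i\tanh(S+H)$ on the $\fp_\C$-part, and $\nu$ is given by $i(S+H)^{-1}$ on the $\fk_\C$-part. These expressions are equivariant, and they are smooth by Lemma \ref{lemma:flat}. The last one vanishes identically unless $\mu$ vanishes on $F_J$, in which case the $\fk_\C$-part lies in $(\fm_{F_J})_\C$. So $V$ can be applied to it. The weight $-\mu$ is dealt with by complex conjugation.

\emph{The centralizer of $F$ in $\fp$.} For a root $\beta$ that vanishes on $F$, we have $\ell_\beta=\beta(s)$. So on this centralizer $\rho=\tan(\ad s_F)$ and $\nu=0$. This is smooth and equivariant, because $\ad s_F$ has imaginary spectrum.

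\emph{The subalgebra $\fm_F$.} Let $\nu_0$ be the component of $\nu$ in $\bigwedge^2\fm_F$. The corresponding component of $\rho$ is $\nu_0+\psi(\ad s_F)$, where $\psi(z)\defequal1/z-\cot z$. Since $\psi$ is holomorphic near the imaginary axis, the second summand is smooth and equivariant. For $y\in\ft_I$, \eqref{eqn:xi} gives $\xi_y=y$. So what remains of \eqref{eqn:pi} is
\begin{equation}\label{eqn:remainder}
\sum_{y_a\in\ft_I}D(y_a)\wedge V(y_a)+(\nu_0)_P-V(\nu_0).
\end{equation}
For each positive root $\beta$ of $\fm_F$, choose orthonormal vectors $e_\beta,f_\beta\in\fm_F$ with $[y,e_\beta]=\beta(y)f_\beta$ and $[y,f_\beta]=-\beta(y)e_\beta$ for $y\in\ft$. On $E_C$ we have $\nu_0=\sum\beta(s)^{-1}e_\beta\wedge f_\beta$, and by \eqref{eqn:V},
\[
(e_\beta)_P=V(e_\beta)+\beta(s)D(f_\beta),\qquad (f_\beta)_P=V(f_\beta)-\beta(s)D(e_\beta).
\]
Therefore
\[
(\nu_0)_P-V(\nu_0)=\sum_\beta\Big(D(e_\beta)\wedge V(e_\beta)+D(f_\beta)\wedge V(f_\beta)+\beta(s)D(e_\beta)\wedge D(f_\beta)\Big).
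\]
It follows that \eqref{eqn:remainder} equals
\[
\sum_bD(x_b)\wedge V(x_b)+D(\ad s_F),
\]
where $\{x_b\}$ is any orthonormal basis of $\fm_F$ and $\ad s_F$ is viewed as an element of $\bigwedge^2\fm_F$. This expression is smooth and equivariant.
\end{proof}

\begin{remark}\label{rmk:base}
Only the last term of \eqref{eqn:pi} contributes to the induced Poisson structure on $N$. That structure therefore has rank at most $\dim\fk-\dim\ft$, and it vanishes wherever all the $a_j$ are at least $c$.
\end{remark}

\section{An obstruction}\label{sec:obstruction}

We now show that Theorem \ref{thm:main} does not extend to all Poisson Lie groups. Let $\fv\defequal\C^m$, viewed as a real vector space, and let $\fv'$ be its real dual. Let $\fw$ be the space of anti-Hermitian operators on $\C^m$. Define a Lie algebra $\fg=\R t\oplus\fv\oplus\fw\oplus\fv'$ by declaring $\fw\oplus\fv'$ to be central and setting
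\[
[t,x]=ix,\qquad [x,y]=xy^*-yx^*\in\fw\qquad(x,y\in\fv).
\]
Let $G_m$ be the semidirect product of the circle generated by $t$ with the simply connected nilpotent group of $\fv\oplus\fw\oplus\fv'$. It is solvable and homotopy equivalent to a circle, so principal $G_m$-bundles over $N$ are classified by $H^2(N;\Z)$.

For dual bases $\{e_a\}$ of $\fv$ and $\{e'_a\}$ of $\fv'$, put $r\defequal\sum e_a\wedge e_a'$. Then $\phi=[r,r]$ lies in $\fw\otimes\bigwedge^2\fv'$, so it is $\Ad$-invariant. Thus $r^L-r^R$ makes $G_m$ into a Poisson Lie group.

\begin{lemma}\label{lemma:phase}
Let $n\geq1$ and $m>18n$, and let $S:\fv\to\fv$ be real-linear. Suppose that there are real subspaces $\Xi\subseteq\fv$, of codimension at most $n$, and $\fw_0\subseteq\fw$, of dimension at most $n$, such that
\[
[Sx,Sy]-[x,y]\in\fw_0\qquad\text{for all }x,y\in\Xi .
\]
Then there is a unique unit complex number $\lambda(S)$ such that $\rank_\R(S-\lambda(S))\leq18n$. It depends continuously on $S$ among the operators that satisfy the hypothesis.
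\end{lemma}
\begin{proof}
The operators $[Sx,Sy]-[x,y]$ have complex rank at most $4$, and they span a space of dimension at most $n$. So their images all lie in a complex subspace $\fv_0$ of complex dimension at most $4n$. Let $q$ be the orthogonal projection onto $\fv_0^\perp$. The complex subspace $\Xi'\defequal\Xi\cap i\Xi\cap\fv_0^\perp$ has real codimension at most $10n$, and
\[
[qSx,qSy]=[x,y]\qquad\text{for all }x,y\in\Xi'.
\]

If $x$ and $y$ are independent over $\C$, then the image of $[x,y]$ is their complex span, so $qSx$ lies in this span. Since $\dim_\C\Xi'\geq3$, we can vary $y$ to conclude that $qSx=\lambda_xx$ for a scalar $\lambda_x$. The displayed equation then gives $\lambda_x\overline{\lambda_y}=1$ for independent $x$ and $y$. So $\lambda_x$ is a constant $\lambda$ of modulus one. The operator $S-\lambda$ maps $\Xi'$ into $\fv_0$, and hence has real rank at most $10n+8n$.

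The number $\lambda$ is unique because a nonzero scalar has real rank $2m>36n$. The rank condition is closed and the circle is compact, so $\lambda(S)$ is continuous.
\end{proof}

\begin{thm}\label{thm:obstruction}
Let $n\geq1$ and $m>18n$. A principal $G_m$-bundle over a manifold of dimension at most $n$ has a compatible Poisson structure if and only if it is trivial.
\end{thm}
\begin{proof}
On the trivial bundle $N\times G_m$, the Poisson structure of $G_m$ is compatible. Conversely, suppose that $\pi$ is an invariant solution of \eqref{eqn:main} on $P$. Choose a principal circle subbundle $E\subseteq P$. A local section $e$ of $E$ over a coordinate chart $U$ identifies $P|_U$ with $U\times G_m$, and we can write
\[
\pi=\pi_N+\sum_i\partial_i\wedge v_i^R+\rho^R,\qquad v_i:U\to\fg,\quad \rho:U\to{\textstyle\bigwedge^2}\fg .
\]
As in \eqref{eqn:mixed}, the component of \eqref{eqn:main} in $\bigwedge^3\fg$ is
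\begin{equation}\label{eqn:verticalpart}
[\rho,\rho]+2\sum_iv_i\wedge\partial_i\rho=[r,r].
\end{equation}

Identify $\fv$ with $(\fv')^*\subseteq\fg^*$, and let $Sx$ be the $\fv$-component of $\rho x$ for $x\in\fv$. At a given point of $U$, let $\Xi\subseteq\fv$ be the annihilator of the $v_i$, and let $\fw_0$ be the span of their $\fw$-components. We evaluate \eqref{eqn:verticalpart} on $x,y\in\Xi$ and on $\omega\in\fw^*$ vanishing on $\fw_0$. The derivative term drops out. The covectors $x$ and $y$ vanish on $[\fg,\fg]$, and $rx=-x$, so \eqref{eqn:cyb} gives $\omega([Sx,Sy])=\omega([x,y])$. Thus $S$ satisfies the hypothesis of Lemma \ref{lemma:phase}, and $\lambda(S)$ is a continuous function on $U$.

If $e$ is replaced by $e\cdot\gamma$ for a circle-valued function $\gamma$, then $\rho$ is replaced by $\Ad_{\gamma^{-1}}\rho$ plus terms that contain the factor $t$. So $S$ is replaced by $\gamma^{-1}S$, and $\lambda(S)$ by $\gamma^{-1}\lambda(S)$. The local sections $e\cdot\lambda(S)$ therefore glue to a continuous global section of $E$, and $P$ is trivial.
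\end{proof}

\section{Consequences}\label{sec:examples}

Mehta showed that the cotangent lift of a free and proper Poisson action is a $Q$-Hamiltonian action on a degree $1$ symplectic $Q$-manifold, and that its reduction corresponds to the Poisson quotient \cite[\S6]{mehta}. Together with Proposition \ref{prop:quasi}, Theorem \ref{thm:main} shows that every topological type occurs in this framework.

\begin{cor}
Let $G$ be a Poisson Lie group of nonnegative type, and let $P\to N$ be any principal $G$-bundle. Then $P$ has a quasi-Poisson structure with trivector $-\phi$. Moreover, $T^*[1]P$ has a symplectic homological vector field for which the cotangent lift of the action is $Q$-Hamiltonian, with reduced space $T^*[1]N$.
\end{cor}

\begin{remark}
Enriquez and Etingof \cite{ee} conjectured that quasi-Poisson structures for free actions can be formally quantized, and Halbout's preprint \cite{halbout} gives such quantizations, for a suitable associator, on principal bundles of simply connected groups. These statements take a solution of \eqref{eqn:main} as their hypothesis. Theorem \ref{thm:main} provides one on every bundle with compact connected structure group. We do not prove any quantization result here.
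\end{remark}

\begin{remark}
We have not determined all the Poisson Lie groups for which Theorem \ref{thm:main} holds. In particular, the question remains open for simple groups whose double is $\fg\oplus\fg$, such as $SL_2(\R)$ with its standard structure. There the function $\coth$ in \eqref{eqn:rho} would have to be replaced by $\cot$, which has no limit at infinity.
\end{remark}

We end with two examples.

\begin{example}[Instanton bundles]
Let $G=SU(2)$, with $\phi\neq0$, and let $P\to S^4$ have second Chern number $k\neq0$. By Proposition \ref{prop:vertical}, no compatible Poisson structure is tangent to the fibres. The zero set of a generic section $s$ of the adjoint bundle is a union of circles. The structure \eqref{eqn:pi} is given by the standard $r$-matrix outside a tubular neighbourhood of these circles, and by the cut-off dynamical $r$-matrix on each three-dimensional fibre of the tube. The nontrivial symplectic leaves of the quotient $S^4$ are the level spheres of $|s|$ in these fibres. So a compatible Poisson structure exists for every $k$, and its quotient has rank at most two.
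\end{example}

\begin{example}[Locally free actions]
Freeness cannot be weakened to local freeness. Let $G$ be compact and simple, with $\phi\neq0$, and let $\Gamma\subseteq G$ be a finite subgroup that is not contained in a maximal torus. A Poisson structure on $\Gamma\backslash G$ for which the action is Poisson would give a $\Gamma$-invariant solution of $[\rho,\rho]=\phi$. As in the proof of Proposition \ref{prop:vertical}, $\Gamma$ would then fix a regular element of $\fg$, and so would lie in a maximal torus. Hence there is no such structure.
\end{example}

\end{document}
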